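\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}[section]
\newtheorem{Prop}{Proposition}[subsection]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[Prop]{}
\numberwithin{equation}{section}

\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Wa}{\widetilde{W}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[A perfect stratification of affine Springer fibers]
{A perfect stratification of affine Springer fibers and the injectivity theorem of Bezrukavnikov and Varshavsky}
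\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezrukavnikov and Varshavsky proved that when an affine Springer fiber is intersected with a finite union of sufficiently regular affine Schubert varieties, the homology of the intersection injects into that of the whole fiber. We give a short proof of this theorem and of its generalization to intersections of closures of semi-infinite orbits. We construct a single stratification of the fiber whose connecting homomorphisms vanish, and show that every sufficiently regular truncation is a union of strata.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic, $K=k((t))$, and $G$ is a connected reductive $k$-group with maximal torus $T$ and Weyl group $W$. We write $G^{\scn}$ for the universal cover of the derived group, $\La$ for the coroot lattice, $\Wa=W\ltimes\La$ for the affine Weyl group, and $L(\cdot)$ for loop groups. All Borel and parabolic subgroups are assumed to contain $T$. Let $I\subseteq G(k[[t]])$ be the preimage of a Borel subgroup, $I^{\scn}$ the corresponding Iwahori subgroup of $L(G^{\scn})$, and $\Fl=L(G^{\scn})/I^{\scn}$. The Schubert variety of $w\in\Wa$ is denoted by $\Fl^{\leq w}$.

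\smallskip

Fix a regular semisimple $\gm\in G(K)$, with connected centralizer $G_\gm$. As in \cite{BV1}, the maximal split subtorus $S_\gm$ of $G_\gm$ is required to lie in $T_K$. The affine Springer fiber is
\[
\Fl_\gm=\{gI^{\scn}\in\Fl \mid g^{-1}\gm g\in I\},
\]
and a subscript $\gm$ on a subset of $\Fl$ means intersection with $\Fl_\gm$. The homology of a projective scheme is the dual of its $\Ql$-cohomology, with $\ell$ invertible in $k$. It is extended to ind-projective ind-schemes by direct limits.

\smallskip

The group $\Wa$ acts on $V=\La\otimes\mathbb{R}$. An element $w$ is \emph{$m$-regular} if $|\al(w(0))|\geq m$ for all roots $\al$. Our purpose is to give a simpler proof of the following result, which is applied to weighted orbital integrals in \cite{BV2}.

\begin{Main}[{\cite[Theorem~0.1]{BV1}}]\label{T:schubert}
There is an integer $m$, depending on $\gm$, such that for any finitely many $m$-regular elements $w_1,\dots,w_q\in\Wa$ and all $i$, the map $H_i(\bigcup_j\Fl_\gm^{\leq w_j})\to H_i(\Fl_\gm)$ is injective.
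\end{Main}

We also obtain the more general form of the theorem. For a Borel subgroup $B$ with unipotent radical $U_B$, let $\Fl^{\leq_B w}$ be the closure of the semi-infinite orbit $L(U_B)w$. For a tuple $\ov w=(w_B)_B$ in $\Wa$, put $\Fl^{\leq\ov w}=\bigcap_B\Fl^{\leq_Bw_B}$. Let $\Wa_\al$ be the group generated by the reflections in the walls $\al=n$, $n\in\mathbb{Z}$. The tuple is \emph{admissible} if, for every $B$ and every simple root $\al$ of $B$,
\[
w_{s_\al B}\in\Wa_\al w_B\qquad\text{and}\qquad w_B(y)-w_{s_\al B}(y)\in\mathbb{R}_{\geq0}\check\al
\]
for one (equivalently, every) point $y$ of the fundamental alcove. It is \emph{$m$-regular} if $\al(w_B(0))\geq m$ for every $B$ and every root $\al$ of $B$.

\begin{Main}[{\cite[Theorem~0.3]{BV1}}]\label{T:tuples}
There is an integer $m$, depending on $\gm$, such that for any finitely many $m$-regular admissible tuples $\ov w_1,\dots,\ov w_q$ and all $i$, the map $H_i(\bigcup_j\Fl_\gm^{\leq\ov w_j})\to H_i(\Fl_\gm)$ is injective.
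\end{Main}

We derive both theorems from the following statement, in which unions do not appear. Here $H_i^{\BM}=(H^i_c)^*$ denotes Borel--Moore homology.

\begin{Main}\label{T:strata}
There are an integer $m$ and a finite or infinite sequence $\emptyset=X_0\subseteq X_1\subseteq\cdots$ of projective subschemes of $\Fl_\gm$, cofinal among subschemes of finite type, whose strata $A_n=X_n\sm X_{n-1}$ have the following properties.

\smallskip

(i) The restriction map $H_*(X_n)\to H_*^{\BM}(A_n)$ is surjective.

\smallskip

(ii) For every $m$-regular admissible tuple $\ov w$, each $A_n$ is either contained in $\Fl^{\leq\ov w}$ or disjoint from it.
\end{Main}

Each stratum is the attracting set, for a parabolic subgroup $P$, of a bounded piece of the affine Springer fiber of the Levi factor. We show that every Borel--Moore class on such a set extends to a compact cycle, which reaches a bounded distance in the direction opposite to $P$. The bound may depend badly on the size of the piece. This does no harm, because we choose the sizes one parabolic at a time, in increasing order, each much larger than all the bounds met so far. One convex function on $V$ records these choices and orders the strata.

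\smallskip

The only earlier proof known to us is that of \cite{BV1}. It enlarges the given truncation one facet at a time, and at each step applies the theorem for a Levi subgroup. For this one has to decompose intersections of truncations while controlling their regularity, restrict tuples to Levi subgroups, and prove criteria for freeness and surjectivity in equivariant cohomology. We need none of these steps, and we never apply the theorem to a smaller group. Equivariant cohomology enters only through the classical inequality between the total Betti numbers of a space and of its fixed locus.

\smallskip

Several ingredients come from \cite{BV1} and are reproved here. They are the comparison of Schubert varieties with semi-infinite orbits (Lemma~\ref{L:order} and Proposition~\ref{P:schubert}), the finiteness argument in Lemma~\ref{L:room}, and the idea of combining localization with stabilization of kernels in a Noetherian Rees module. Lemmas~\ref{L:finite} and~\ref{L:bundle} go back to Kazhdan and Lusztig \cite{KL}. The polytopes we use are those of Arthur \cite{Ar}; see also \cite{CL}. Our strata are a variant, with several scales, of the Arthur--Kottwitz reduction used by Chen \cite{Ch} to study purity, and they resemble the exhaustions and tilings of locally symmetric spaces in \cite{Le,Sa}. Proving perfectness by counting Betti numbers is an idea of Frankel \cite{Fr}.

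\smallskip

Section~1 concerns $\Fl$ alone and contains what is needed for property~(ii). In Section~2 we extend cycles. In Section~3 we construct the strata and prove the three theorems.

\section{Semi-infinite orbits}

\subsection{Preliminaries}

Subschemes and sub-ind-schemes of $\Fl$ are taken to be reduced, and are identified with their sets of $k$-points.

\begin{Emp}\label{E:roots}
{\bf Roots.} For a parabolic subgroup $P=M_PU_P$ with $T\subseteq M_P$, let $\Phi_P^0$ and $\Phi_P^+$ be the sets of roots of $M_P$ and of $U_P$. Let $V_P\subseteq V$ be the span of the coroots of $M_P$, and $\Wa_P\subseteq\Wa$ the affine Weyl group of $\Phi_P^0$. Put
\[
\rho_P=\sum_{\al\in\Phi_P^+}\al,\qquad \check\rho_P=\sum_{\al\in\Phi_P^+}\check\al .
\]
Then $\rho_P$ vanishes on $V_P$, and $\rho_P(\check\al)\geq1$ for $\al\in\Phi_P^+$. Recall also that $|\beta(\check\al)|\leq3$ for all roots $\al,\beta$. We fix a norm on $V$.

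The letter $B$ always denotes a Borel subgroup, and $C_B\subseteq V$ is its open Weyl chamber. A form $\xi\in V^*$ is \emph{$B$-dominant} if $\xi(\check\al)\geq0$ for all $\al\in\Phi_B^+$. If $\xi(\check\al)\geq0$ for all $\al\in\Phi_P^+$, then $\xi$ is $B$-dominant for some $B\subseteq P$.
\end{Emp}

\begin{Emp}
{\bf Alcoves as points.} Let $B_0$ be opposite to the Borel subgroup defining $I$. The fundamental alcove is the alcove in $C_{B_0}$ with vertex $0$. Choose a rational point $o$ in it, and identify $w\in\Wa$ with $w(o)\in V$. Then $\Wa$ is a finite union of $\La$-cosets in $V$, and $|\al(w)-\al(w(0))|<1$ for every root $\al$. The translation by $\la\in\La$ is written $t^\la$, so that $t^\la w=w+\la$. It acts on $\Fl$ through $\la(t)$.

We take $o$ generic, in the sense that for all $P$ and all $v,v'\in\Wa$,
\begin{equation}\label{Eq:generic}
v'-v\in V_P\iff v'\in\Wa_Pv.
\end{equation}
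This is possible: for $v'\notin\Wa_Pv$ the condition $v'(y)-v(y)\in V_P$ defines a proper (possibly empty) affine subspace of $V$, and these subspaces form a locally finite family.
\end{Emp}

\begin{Emp}\label{E:bruhat}
{\bf The Bruhat order.} (a) If $v\leq w$, then $v\in\conv(Ww)$. It suffices to check this when $v$ is the reflection of $w$ in a wall $\al=n$ with $\al(o)<n<\al(w)$. Then $n\geq0$, so $v$ lies between $w$ and $s_\al w$.

\smallskip

(b) If $\mu\in\La$ and $v\in\Wa$ both lie in $C_B$, then $l(t^\mu v)=l(t^\mu)+l(v)$, as one sees by counting walls. In this case $t^\mu v\leq t^\mu w$ implies $v\leq w$, by repeated use of the lifting property \cite[Proposition~2.2.7]{BB}.
\end{Emp}

\begin{Emp}\label{E:orbits}
{\bf Orbits.} We recall the standard structure of $\Fl$. We write $Iw$ for $I^{\scn}w$.

\smallskip

(a) Every $x\in\Fl$ lies in $L(U_B)u_B(x)$ for a unique $u_B(x)\in\Wa$. We have $u_B(t^\la x)=u_B(x)+\la$, and $u_B(x)=\lim_{a\to0}\check\rho_B(a)x$. So a closed $T$-stable subset containing $x$ contains all the $u_B(x)$. In particular, the tuple $\ov u(x)=(u_B(x))_B$ takes finitely many values on each Schubert variety.

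\smallskip

(b) The affine root subgroup $U_{\al,n}=\{\exp_\al(ct^n)\mid c\in k\}$ fixes $w$ if $\al(w)<n$. Otherwise $U_{\al,n}w$ is an affine line, whose point at infinity is the reflection of $w$ in the wall $\al=n$. The cell $Iw$ is obtained by applying to $w$ the product of the $U_{\al,n}$ with $\al(o)<n<\al(w)$. These inequalities force $\al(w)>0$, so
\begin{equation}\label{Eq:cell}
x\in Iw,\quad w\in C_B\quad\Longrightarrow\quad u_B(x)=w.
\end{equation}

(c) Fix $P$, and let $\Gm$ act through $\check\rho_P$. The connected components of the fixed locus are indexed by the cosets $\nu=\Wa_Pw$. They are the orbits $F_\nu=L(M_P^{\scn})w$, and each is an affine flag variety of $M_P^{\scn}$. The attractor of $F_\nu$ is the locally closed subset $O_\nu=L(U_P)F_\nu$. The limit map $p:O_\nu\to F_\nu$ is an $L(M_P^{\scn})$-equivariant morphism whose fibers are the $L(U_P)$-orbits (see, for instance, \cite[Section~4]{HR}). For $B\subseteq P$, we have $x\in O_\nu$ if and only if $u_B(x)\in\nu$, and then $u_B(p(x))=u_B(x)$.
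\end{Emp}

\subsection{Orders and polytopes}

Write $v\leq_Bw$ if $v\in\Fl^{\leq_Bw}$. This relation on $\Wa$ is transitive and invariant under translation by $\La$. A point $x$ lies in $\Fl^{\leq_Bw}$ if and only if $u_B(x)\leq_Bw$.

\begin{Lem}\label{L:order}
(a) If $\al\in\Phi_B^+$, $v\in\Wa_\al w$ and $\al(v)\leq\al(w)$, then $v\leq_Bw$.

\smallskip

(b) If $v\leq_Bw$, then $\xi(v)\leq\xi(w)$ for every $B$-dominant $\xi$. If moreover $v\in C_B$, then $v\leq w$.
\end{Lem}

\begin{proof}
(a) Consecutive points of $\Wa_\al w$ on the line $w+\mathbb{R}\check\al$ differ by a reflection, so Section~\ref{E:orbits}(b) applies.

\smallskip

(b) Fix $\mu\in\La\cap C_B$. Let $Z$ be the set of $x$ such that $t^{n\mu}x\in\Fl^{\leq w+n\mu}$ for all large $n$, and let $Y$ be a Schubert variety. For large $n$, all the points $u_{B'}(x)+n\mu$ with $x\in Y$ and $B'$ arbitrary lie in $C_B$. By \eqref{Eq:cell}, we then have $t^{n\mu}x\in I\cdot(u_B(x)+n\mu)$ for all $x\in Y$. Hence $Z$ is a union of $L(U_B)$-orbits, including that of $w$. Since $Y$ meets finitely many orbits, it also follows that $Z\cap Y=Y\cap\bigcap_{n\geq n_0}t^{-n\mu}\Fl^{\leq w+n\mu}$ for some $n_0$.

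So $Z$ is closed, and therefore contains $v$. Thus for large $n$ we have $v+n\mu\leq w+n\mu$ and $w+n\mu\in C_B$. The two assertions now follow from Section~\ref{E:bruhat}(a) and (b).
\end{proof}

For $x\in\Fl$, let $\Pi(x)\subseteq V$ be the convex hull of the points $u_B(x)$.

\begin{Lem}\label{L:polytope}
(a) If $\xi$ is $B$-dominant, then $\max_{\Pi(x)}\xi=\xi(u_B(x))$. The tuple $\ov u(x)$ is admissible.

\smallskip

(b) Let $Z\subseteq\Fl$ be such that $x\in Z$ and $\Pi(y)\subseteq\Pi(x)$ imply $y\in Z$. Then $Z$ is closed.

\smallskip

(c) A subset $Z\subseteq\Fl$ lies in a Schubert variety if and only if $\bigcup_{x\in Z}\Pi(x)$ is bounded.
\end{Lem}

\begin{proof}
(a) By Section~\ref{E:orbits}(a), $u_{B'}(x)\leq_Bu_B(x)$ for all $B'$, so the formula follows from Lemma~\ref{L:order}(b). Let $\al$ be a simple root of $B$. All fundamental weights of $B$ except the one dual to $\check\al$ are also $s_\al B$-dominant. So the formula gives $u_B(x)-u_{s_\al B}(x)\in\mathbb{R}_{\geq0}\check\al$, and admissibility follows from \eqref{Eq:generic}.

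\smallskip

(b) By (a) and Lemma~\ref{L:order}(b), $y\in\Fl^{\leq\ov u(x)}$ implies $\Pi(y)\subseteq\Pi(x)$. So for a Schubert variety $Y$, the set $Z\cap Y$ is the union of the finitely many closed sets $\Fl^{\leq\ov u(x)}\cap Y$ with $x\in Z\cap Y$.

\smallskip

(c) This follows from Section~\ref{E:orbits}(a) and \eqref{Eq:cell}.
\end{proof}

\subsection{Regular tuples}

The first proposition reduces Theorem~\ref{T:schubert} to Theorem~\ref{T:tuples}. Its proof is condensed from \cite[Section~2.2]{BV1}.

\begin{Prop}\label{P:schubert}
Every $\Fl^{\leq w}$ equals $\Fl^{\leq\ov w}$ for an admissible tuple $\ov w$. Given $m$, this tuple is $m$-regular as soon as $w$ is sufficiently regular.
\end{Prop}

\begin{proof}
Let $x\in\Fl^{\leq w}$ and $y\in\Fl^{\leq\ov u(x)}$, and suppose that $y\in Iv$ with $v\in C_B$. Then $v=u_B(y)\leq_Bu_B(x)$, so $v\leq u_B(x)\leq w$ by Lemma~\ref{L:order}(b). Hence $\Fl^{\leq w}$ is the union of the finitely many closed sets $\Fl^{\leq\ov u(x)}$ with $x\in\Fl^{\leq w}$. Being irreducible, it equals one of them, say $\Fl^{\leq\ov w}$. Note that $w_B\leq w$ for all $B$.

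Fix $\mu\in\La\cap C_{B_0}$. Then $t^\mu$ is the longest element of $t^\mu W$, so $\sigma\leq t^\mu$ for all $\sigma\in W$. Let $w_+\in C_{B_0}$ be the shortest element of $Ww$. If $w$ is sufficiently regular, then $w_+-\mu\in C_{B_0}$. By Section~\ref{E:bruhat}(b) and the subword property, $\sigma(w_+-\mu)\leq w_+\leq w$. Put $B=\sigma B_0$. Then $\sigma(w_+-\mu)\leq_Bw_B$, while $w_B\in\conv(Ww)$. So for every $B$-dominant $\xi$,
\[
\xi(\sigma w_+)-\xi(\sigma\mu)\leq\xi(w_B)\leq\xi(\sigma w_+).
\]
Thus the distance from $w_B$ to $\sigma w_+\in C_B$ is bounded independently of $w$, which gives the second assertion.
\end{proof}

\begin{Lem}\label{L:room}
For every $R$ there is $R'$ with the following property. Let $v,v',w\in\Wa$ satisfy $v\leq_Bw$ and $|v'-v|\leq R$. Assume that for each fundamental weight $\varpi$ of $B$, either $\varpi(v')=\varpi(v)$ or $\varpi(w-v)\geq R'$. Then $v'\leq_Bw$.
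\end{Lem}

\begin{proof}
Up to translation by $\La$ there are finitely many triples $(B,v,v')$, so we fix one. Let $\al_i$ and $\varpi_i$ be the simple roots and fundamental weights of $B$. Put $\La^+=\sum_i\mathbb{Z}_{\geq0}\check\al_i$ and $J=\{i\mid\varpi_i(v')\neq\varpi_i(v)\}$. By \eqref{Eq:generic}, $v'$ is obtained from $v$ by successively applying elements of the groups $\Wa_{\al_i}$ with $i\in J$. So Lemma~\ref{L:order}(a) gives $v'\leq_Bv+\la$ for some $\la\in\sum_{i\in J}\mathbb{Z}_{\geq0}\check\al_i$.

By Lemma~\ref{L:order}, the set $\{w\mid v\leq_Bw\}$ is stable under $\La^+$, and the coordinates $\varpi_i$ are bounded below on it. By Dickson's lemma, it is a finite union of sets $w_s+\La^+$. Take $R'\geq\varpi_i(w_s-v+\la)$ for all $s$ and $i$. If $w\in w_s+\La^+$ and $\varpi_i(w-v)\geq R'$ for all $i\in J$, then $w-\la\in w_s+\La^+$. Hence $v\leq_Bw-\la$, and $v'\leq_Bv+\la\leq_Bw$.
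\end{proof}

\begin{Prop}\label{P:saturated}
For every $R$ there is $m$ with the following property. Let $P$ be a parabolic subgroup, and let $x,x'\in O_\nu$ for some $\nu\in\Wa_P\backslash\Wa$. Assume that $\Pi(x)\cup\Pi(x')$ has diameter at most $R$, and that all roots of $P$ are $\geq-R$ on $\Pi(x)$. Then $x\in\Fl^{\leq\ov w}$ implies $x'\in\Fl^{\leq\ov w}$, for every $m$-regular admissible tuple $\ov w$.
\end{Prop}

\begin{proof}
Take $m\geq4R'+R+1$, with $R'$ as in Lemma~\ref{L:room}. Fix $B$, and put $v=u_B(x)$ and $v'=u_B(x')$. It suffices to check the hypothesis of that lemma for $w=w_B$ and each fundamental weight $\varpi$ of $B$.

Suppose first that $\varpi(\check\beta)\leq0$ for all roots $\beta\notin\Phi_P^+$. Then $\varpi$ vanishes on $V_P$, and is dominant for every Borel subgroup of $P$. By Lemma~\ref{L:polytope}(a), $\varpi(v)=\varpi(\nu)=\varpi(v')$.

Otherwise, choose a root $\beta\notin\Phi_P^+$ with $\varpi(\check\beta)>0$. Since $-\beta$ is a root of $P$, we have $\beta(v)\leq R$. Choose $B'$ such that $\xi=4\varpi-\beta$ is $B'$-dominant. As $\varpi(\check\al)\leq-1$ implies $\xi(\check\al)<0$, the weight $\varpi$ is also $B'$-dominant. This has two consequences. First, $\beta\in\Phi_{B'}^+$, so $\beta(w_{B'})\geq m-1$. Second, $B$ and $B'$ are joined by a gallery crossing only walls of roots $\al$ with $\varpi(\check\al)=0$, so $\varpi(w_B)=\varpi(w_{B'})$ by admissibility. Now $\xi(v)\leq\xi(u_{B'}(x))\leq\xi(w_{B'})$, which gives
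\[
4\varpi(w_B-v)\geq\beta(w_{B'})-\beta(v)\geq m-1-R\geq4R'.\qedhere
\]
\end{proof}

\section{Cycles on affine Springer fibers}

\subsection{Three classical facts}

We include proofs of these facts, since we need them for groups and in all characteristics.

\begin{Emp}\label{E:setup}
{\bf Set-up.} (a) Put $X=\Fl_\gm$. For $\Om\subseteq V$, let $X(\Om)=\{x\in X\mid\Pi(x)\subseteq\Om\}$. By Lemma~\ref{L:polytope}, this set is closed, and it is projective if $\Om$ is bounded.

\smallskip

(b) Let $\La_\gm\subseteq\La$ be the group of cocharacters with values in $S_\gm$. It acts on $X$. Call $P$ \emph{relevant} if no root in $\Phi_P^+$ vanishes on $\La_\gm$. In that case $M_P$ contains the centralizer of these cocharacters, and hence contains $G_\gm$. It follows that every $\la\in\La$ killed by $\Phi_P^0$ lies in $\La_\gm$. In particular, the action of $\Gm$ through $\check\rho_P$ preserves $X$.

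\smallskip

(c) For $Y$ of finite type, put $b(Y)=\sum_i\dim H_i^{\BM}(Y)$. For closed subsets $Z'\subseteq Z$ of $\Fl$, put $H_*(Z,Z')=\colim_wH_*^{\BM}((Z\sm Z')\cap\Fl^{\leq w})$. These groups fit into the usual long exact sequence with $H_*(Z')$ and $H_*(Z)$.
\end{Emp}

\begin{Lem}\label{L:finite}
The polytopes $\Pi(x)$, $x\in X$, form finitely many orbits under translation by $\La_\gm$.
\end{Lem}

\begin{proof}
It suffices to show that $X\subseteq\La_\gm Y$ for some Schubert variety $Y$. Let $K'/K$ be a finite Galois extension splitting $G_\gm$. Let $\mathcal{B}\subseteq\mathcal{B}'$ be the buildings of $G^{\scn}$ over $K$ and $K'$, let $\mathcal{A}\subseteq\mathcal{B}'$ be the apartment of $G_\gm$, and let $U$ be a maximal unipotent subgroup of $G_{K'}$ normalized by $G_\gm$.

Write a $\gm$-fixed point of $\mathcal{B}'$ as $ua$, with $u\in U(K')$ and $a\in\mathcal{A}$. After translating by $G_\gm(K')$, we may assume that $a$ lies in a fixed compact set. Uniqueness of $a$ gives $\gm a=a$. So $u^{-1}\gm u\gm^{-1}$ fixes $a$, and lies in a fixed bounded set. Since $\gm$ is regular, $u\mapsto u^{-1}\gm u\gm^{-1}$ is an automorphism of the variety $U$, so $u$ is bounded too. Thus the fixed points of $\gm$ lie within a bounded distance of $\mathcal{A}$.

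The point of $\mathcal{A}$ nearest to a point of $\mathcal{B}$ is Galois invariant, and $\La_\gm$ acts cocompactly on the Galois invariants of $\mathcal{A}$. So $\mathcal{B}^\gm$ is bounded modulo $\La_\gm$, as required.
\end{proof}

\begin{Lem}\label{L:bundle}
If $P$ is relevant, then $p:X\cap O_\nu\to X\cap F_\nu$ is a composition of torsors under vector bundles. Hence $b(X\cap p^{-1}(F))=b(F)$ for every locally closed $F\subseteq X\cap F_\nu$ of finite type.
\end{Lem}

\begin{proof}
The map $p$ preserves $X$, because $X$ is closed and $\Gm$-stable. Fix $w\in\nu$, and put $I_U=L(U_P)\cap wIw^{-1}$. Locally on $X\cap F_\nu$, write the variable point as $gw$ with $g\in L(M_P^{\scn})$, so that $\delta=g^{-1}\gm g\in wIw^{-1}$. The points of $X$ above it are the $guw$, where $u\in L(U_P)/I_U$ solves
\[
u^{-1}\delta u\delta^{-1}\in I_U.
\]

We solve this step by step. Let $U^i\subseteq U_P$ be generated by the root subgroups with $\al(\check\rho_P)\geq i$. The quotient $\mathfrak{n}=U^i/U^{i+1}$ is a representation of $M_P$ and is central in $U_P/U^{i+1}$. The group $I_U$ cuts out a $\delta$-stable lattice $\mathcal{L}\subseteq L(\mathfrak{n})$. Given a solution modulo $U^i$, lift it to $u\in L(U_P/U^{i+1})$, and write $u^{-1}\delta u\delta^{-1}$ as the product of some $n_0\in L(\mathfrak{n})$ and an element of the image of $I_U$. The solutions modulo $U^{i+1}$ above the given one are the $un$, where $n\in L(\mathfrak{n})/\mathcal{L}$ and $(\delta-1)n+n_0\in\mathcal{L}$.

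The operator $\delta-1$ on $L(\mathfrak{n})$ is conjugate to $\gm-1$, which is invertible because $G_\gm\subseteq M_P$. So these solutions form a torsor under $(\delta-1)^{-1}\mathcal{L}/\mathcal{L}$. This is a quotient of two nested families of lattices, hence a vector bundle.
\end{proof}

\begin{Lem}\label{L:smith}
Let $\Gm$ act on $\Fl$ through a cocharacter in $\La$, and let $Y\subseteq\Fl$ be a stable locally closed subscheme of finite type. Then $b(Y^{\Gm})\leq b(Y)$.
\end{Lem}

\begin{proof}
Write $H^*_{\Gm}(\mathrm{pt})=\Ql[z]$. By the spectral sequence $\Ql[z]\otimes H_c^*(Y)\Rightarrow H^*_{c,\Gm}(Y)$, the $\Ql[z]$-module $H^*_{c,\Gm}(Y)$ has rank at most $b(Y)$. Embed $Y$ equivariantly in a projective space. Then $Y\sm Y^{\Gm}$ is stratified by pieces on each of which some ratio of coordinates is an invertible function of nonzero weight. The class $z$ vanishes on these pieces, so $H^*_{c,\Gm}(Y\sm Y^{\Gm})$ is torsion. Hence $H^*_{c,\Gm}(Y)$ has the same rank as $H^*_{c,\Gm}(Y^{\Gm})=\Ql[z]\otimes H_c^*(Y^{\Gm})$.
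\end{proof}

\subsection{Extension of cycles}

\begin{Emp}\label{E:cones}
{\bf Cones.} Fix $P$, and put $h_P(x)=\max_{\Pi(x)}\rho_P$. This equals $\rho_P(u_B(x))$ for every $B\subseteq P$. Let $E$ be a finite nonempty subset of a coset $\nu\in\Wa_P\backslash\Wa$. The form $\rho_P$ takes a single value $\rho_P(E)$ on $E$. For $r\geq0$, put
\begin{gather*}
\Om_E=\conv(E)-\sum_{\al\in\Phi_P^+}\mathbb{R}_{\geq0}\check\al,\qquad
\Om_E^r=\{v\in\Om_E\mid\rho_P(v)\geq\rho_P(E)-r\},\\
A_E=\{x\in X\mid u_B(x)\in\conv(E)\text{ for all }B\subseteq P\}.
\end{gather*}
The set $\Om_E^r$ is bounded. The rational polyhedron $\Om_E$ is an intersection of half-spaces $\xi\leq\mathrm{const}$, where each $\xi$ is dominant for some $B\subseteq P$ (see Section~\ref{E:roots}). So by Lemma~\ref{L:polytope}(a),
\begin{equation}\label{Eq:cone}
X(\Om_E)=\{x\in X\mid u_B(x)\in\Om_E\text{ for all }B\subseteq P\}.
\end{equation}
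It follows that $A_E$ is the open subset of $X(\Om_E)$ on which $h_P=\rho_P(E)$. By \eqref{Eq:generic}, we also have $A_E=X(\Om_E)\cap O_\nu$.
\end{Emp}

\begin{Prop}\label{P:extend}
Let $P$ be relevant and $c\geq0$. There is $r=r(P,c)$ with the following property. If $|\al|\leq c$ on $E$ for all $\al\in\Phi_P^0$, then $A_E\subseteq X(\Om_E^r)$, and the restriction map $H_*(X(\Om_E^r))\to H_*^{\BM}(A_E)$ is surjective.
\end{Prop}

\begin{proof}
There are finitely many such $E$ up to translation by elements of $\La$ killed by $\Phi_P^0$, and these elements lie in $\La_\gm$. So we may fix $E$. For $n\in\mathbb{Z}$, consider the closed set
\[
Z_n=\{x\in X(\Om_E)\mid h_P(x)<\rho_P(E)+n\}.
\]
Then $Z_1=X(\Om_E)$ and $Z_1\sm Z_0=A_E$. By Lemma~\ref{L:finite}, the polytopes of points of $X$ have bounded diameter. So each $Z_1\sm Z_{-n}$ lies in some $X(\Om_E^r)$, and is of finite type. Since $H_*(Z_1)=\colim_rH_*(X(\Om_E^r))$ and $b(A_E)$ is finite, it suffices to show that the connecting map $\partial:H_*^{\BM}(A_E)\to H_{*-1}(Z_0)$ vanishes.

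\smallskip

\noindent{\bf Step 1.} \emph{For $n\geq0$ and $Y=Z_1\sm Z_{-n}$, the map $H_*^{\BM}(Y)\to H_*^{\BM}(A_E)$ is surjective.}

The scheme $Y$ is the union of finitely many pieces $Y\cap O_{\nu'}$, one of which is $A_E$. These pieces are the successive differences of a filtration by closed subsets. Indeed, by \eqref{Eq:generic} we can choose a form $\xi$ which vanishes on $V_P$, is dominant for the Borel subgroups of $P$, and separates the cosets $\nu'$ that occur. Then $\max_{\Pi(x)}\xi=\xi(\nu')$ on $O_{\nu'}$, and Lemma~\ref{L:polytope}(b) applies.

By \eqref{Eq:cone}, a point $x\in X\cap O_{\nu'}$ lies in $Y$ if and only if $p(x)$ does. So the long exact sequences and Lemmas~\ref{L:bundle} and~\ref{L:smith} give
\[
b(Y)\leq b(A_E)+b(Y\sm A_E)\leq\sum_{\nu'}b(Y\cap O_{\nu'})=\sum_{\nu'}b(Y\cap F_{\nu'})=b(Y^{\Gm})\leq b(Y).
\]
The first inequality is therefore an equality, which proves the claim.

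\smallskip

\noindent{\bf Step 2.} Consider the monoid
\[
\Gamma=\Big\{(\la,a)\in\La_\gm\times\mathbb{Z}\ \Big|\ -\la\in\sum_{\al\in\Phi_P^+}\mathbb{R}_{\geq0}\check\al,\quad\rho_P(\la)\leq a\Big\}.
\]
For $(\la,a)\in\Gamma$ we have $t^\la Z_n\subseteq Z_{n+a}$. \emph{We claim that $\mathcal{M}=\bigoplus_{n\in\mathbb{Z}}H_*(Z_n)$ is a Noetherian $\Ql[\Gamma]$-module.}

We use Gordan's lemma in the following form \cite[Chapter~2]{BG}. The lattice points satisfying finitely many rational linear inequalities form a finite union of translates of the monoid defined by the corresponding homogeneous weak inequalities, and this monoid is finitely generated. In particular, $\Ql[\Gamma]$ is Noetherian.

Let $X^j$ be the set of $x\in X$ such that $\Pi(x)$ contains at most $j$ points of $\Wa$. By Lemmas~\ref{L:polytope}(b) and~\ref{L:finite}, this is a finite filtration of $X$ by closed $\La_\gm$-stable subsets. By the long exact sequences, it suffices to show that each module
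\[
\mathcal{M}^j=\bigoplus_nH_*(Z_n\cap X^j,Z_n\cap X^{j-1})
\]
is finitely generated.

The difference $X^j\sm X^{j-1}$ is partitioned into the schemes $X[\Theta]=\{x\in X\mid\Pi(x)=\Theta\}$, where $\Theta$ runs over the polytopes $\Pi(x)$ containing exactly $j$ points of $\Wa$. Each $X[\Theta]=X(\Theta)\sm X^{j-1}$ is of finite type and closed in $X^j\sm X^{j-1}$. It is also open there, since a Schubert variety meets only finitely many of them. Let $\Theta$ run over a finite set of representatives modulo $\La_\gm$. Then
\[
\mathcal{M}^j=\bigoplus_\Theta\Ql[\Sigma_\Theta]\otimes H_*^{\BM}(X[\Theta]),
\]
where $\Sigma_\Theta$ is the set of $(\la,n)\in\La_\gm\times\mathbb{Z}$ such that $\Theta+\la\subseteq\Om_E$ and $\rho_P(\la)+\max_\Theta\rho_P<\rho_P(E)+n$. By Gordan's lemma, $\Sigma_\Theta$ is a finite union of translates of $\Gamma$. The claim follows.

\smallskip

\noindent{\bf Step 3.} The element $\iota=(0,1)\in\Gamma$ acts on $\mathcal{M}$ through the inclusions $Z_n\subseteq Z_{n+1}$. By Step~2, $\ker\iota^n=\ker\iota^{n+1}$ for some $n\geq0$. Let $e\in H_*^{\BM}(A_E)$. By Step~1, it lifts to a class in $H_*(Z_1,Z_{-n})$. Let $e'\in H_{*-1}(Z_{-n})$ be the boundary of this class. Then $\iota^{n+1}e'=0$ in $H_{*-1}(Z_1)$, and therefore $\partial e=\iota^ne'=0$.
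\end{proof}

\section{Proof of Theorems~\ref{T:schubert}--\ref{T:strata}}

\subsection{A convex function}

\begin{Emp}\label{E:constants}
{\bf Choice of constants.} Let $N$ be the height of $\rho_B$, that is, the sum of its coefficients in the simple roots of $B$. By Lemma~\ref{L:finite}, there is $D$ such that every root vanishing on $\La_\gm$ is at most $D$ on all the polytopes $\Pi(x)$, $x\in X$.

We go through the parabolic subgroups, including $G$, in order of increasing dimension, and attach three numbers $c_P,r_P,d_P$ to each. First choose $c_P\geq0$ whose differences with all earlier $c_Q$ are irrational, and such that
\begin{equation}\label{Eq:gap}
c_P>c_Q+Nd_Q\qquad\text{for all }Q\subsetneq P.
\end{equation}
Then put $r_P=r(P,c_P)$ if $P$ is relevant, and $r_P=0$ otherwise. Finally, put $d_P=\max(c_P,D,3r_P)$. Define a convex function on $V$ by
\[
f(v)=\max_P\,(\rho_P(v)+c_P).
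\]
It tends to infinity with $|v|$, because $f\geq\max_B\rho_B$.
\end{Emp}

\begin{Lem}\label{L:convex}
Let $v\in V$ satisfy $f(v)=\rho_P(v)+c_P$. Then $|\al(v)|\leq c_P$ for all $\al\in\Phi_P^0$, and $\al(v)>d_P$ for all $\al\in\Phi_P^+$.
\end{Lem}

\begin{proof}
Choose $B\subseteq P$ such that the roots in $\Phi_B^+\cap\Phi_P^0$ are nonnegative at $v$. The sum of their values is $\rho_B(v)-\rho_P(v)\leq c_P-c_B\leq c_P$. This gives the first assertion.

For the second, it suffices to treat a root $\al\in\Phi_P^+$ which is simple for $B$. Let $Q$ be generated by $P$ and the root subgroup of $-\al$. Then $\rho_P-\rho_Q$ is a sum of at most $N$ simple roots, each of which is $\al$ or lies in $\Phi_P^0$. Its value at $v$ is at least $c_Q-c_P$, which exceeds $Nd_P$ by \eqref{Eq:gap}. So one of the summands exceeds $d_P$ at $v$. Since $d_P\geq c_P$, this summand is $\al$.
\end{proof}

\subsection{The strata}

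\begin{Emp}
{\bf Blocks.} For a relevant $P$, a \emph{block of type $P$} is a nonempty set of the form
\[
E=\{v\in\nu\mid f(v)=\rho_P(v)+c_P\},\qquad\nu\in\Wa_P\backslash\Wa.
\]
The function $f$ takes a single value $f(E)$ on it. By Lemma~\ref{L:convex}, blocks are finite and have bounded diameter.

Every point of $\Om_E^{r_P}$ has the form $v-\sum_{\al\in\Phi_P^+}a_\al\check\al$, with $v\in\conv(E)$, $a_\al\geq0$ and $\sum a_\al\leq r_P$. So the sets $\Om_E^{r_P}$ also have bounded diameter. Since $d_P\geq3r_P$, Lemma~\ref{L:convex} shows that on $\Om_E^{r_P}$ we have
\begin{equation}\label{Eq:signs}
\al>0\quad\text{for }\al\in\Phi_P^+,\qquad|\al|\leq c_P+3r_P\quad\text{for }\al\in\Phi_P^0.
\end{equation}

For $x\in X$, put
\[
h(x)=\max_{\Pi(x)}f=\max_Q\,(h_Q(x)+c_Q).
\]
The numbers $h_Q(x)$ are rational. So the last maximum is attained at a unique $Q$, which is determined by the class of $h(x)$ in $\mathbb{R}/\mathbb{Q}$.
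\end{Emp}

\begin{Lem}\label{L:strata}
(a) For a block $E$ of type $P$, we have $h\leq f(E)$ on $X(\Om_E^{r_P})$, with equality exactly on $A_E$.

\smallskip

(b) The sets $A_E$, where $E$ runs over all blocks, partition $X$.
\end{Lem}

\begin{proof}
(a) Let $v'=v-\sum a_\al\check\al$ be a point of $\Om_E^{r_P}$, written as above. Choose $Q$ with $f(v')=\rho_Q(v')+c_Q$. For $\al\in\Phi_P^+$ we have $\al(v')>0$ by \eqref{Eq:signs}. Hence $-\al\notin\Phi_Q^+$ by Lemma~\ref{L:convex}, that is, $\rho_Q(\check\al)\geq0$. Therefore
\[
f(v')\leq\rho_Q(v)+c_Q\leq f(v)\leq f(E),
\]
the last step by convexity. This proves the inequality. Since $f(E)\in c_P+\mathbb{Q}$, equality holds at $x$ if and only if $h_P(x)+c_P=f(E)$. By Section~\ref{E:cones}, this means that $x\in A_E$.

\smallskip

(b) Given $x\in X$, let $P$ satisfy $h(x)=h_P(x)+c_P$. The points $v=u_B(x)$ with $B\subseteq P$ lie in one coset of $\Wa_P$, and satisfy
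\[
f(v)\leq h(x)=\rho_P(v)+c_P\leq f(v).
\]
By Lemma~\ref{L:convex}, every root in $\Phi_P^+$ exceeds $D$ at these points, so $P$ is relevant. Thus they lie in one block $E$, and $x\in A_E$.

Conversely, suppose that $x\in A_E$ for a block $E$ of type $P$. Then $x\in X(\Om_E^{r_P})$ by Proposition~\ref{P:extend}, so $h(x)=f(E)$ by (a). Hence $x$ determines $P$, and then the coset containing $E$.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{T:strata}]
Only finitely many blocks have $f(E)$ below a given bound. So we can list the blocks as $E_1,E_2,\dots$ with $f(E_n)$ nondecreasing. Put $A_n=A_{E_n}$ and $X_n=A_1\cup\dots\cup A_n$. If $E_n$ has type $P$, then Proposition~\ref{P:extend} and Lemma~\ref{L:strata} give
\[
A_n\subseteq X(\Om_{E_n}^{r_P})\subseteq X_n.
\]
Hence $X_n=X_{n-1}\cup X(\Om_{E_n}^{r_P})$ is projective, by induction on $n$. The function $h$ is bounded on any subscheme of finite type, so such a subscheme lies in some $X_n$.

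The surjection $H_*(X(\Om_{E_n}^{r_P}))\to H_*^{\BM}(A_n)$ of Proposition~\ref{P:extend} factors through $H_*(X_n)$. This proves (i).

Any two points of $A_n$ lie in the same $O_\nu$, and their polytopes lie in $\Om_{E_n}^{r_P}$. By \eqref{Eq:signs} and the bound on diameters, they satisfy the hypotheses of Proposition~\ref{P:saturated} with a constant $R$ independent of $n$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:schubert} and~\ref{T:tuples}]
By Proposition~\ref{P:schubert}, it suffices to prove Theorem~\ref{T:tuples}. Take $m$ and $X_n$ from Theorem~\ref{T:strata}, and let $Z=\bigcup_j\Fl_\gm^{\leq\ov w_j}$. Since $H_*(X)=\colim_nH_*(Z\cup X_n)$, it is enough to show that each map
\[
H_*(Z\cup X_{n-1})\to H_*(Z\cup X_n)
\]
is injective. If $A_n\subseteq Z$, this map is the identity. Otherwise $A_n\cap Z=\emptyset$ by (ii), so $A_n$ is the complement of $Z\cup X_{n-1}$ in $Z\cup X_n$. The surjection in (i) factors through $H_*(Z\cup X_n)\to H_*^{\BM}(A_n)$, so this map is also surjective. The long exact sequence now gives the required injectivity.
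\end{proof}

\end{document}
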